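\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title{On the seeds and the growth of the Ulam sequence\\ and of sets without unique sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the seeds of a numerical semigroup to arbitrary increasing sequences of integers. First, we observe that in two classical families of sequences every seed limits the jump to the next term. Second, we bound the number of long jumps in any sequence with this property. Third, we deduce that the $n$th term of such a sequence is $O(e^{164\sqrt n})$.

It follows that the Ulam sequence $1,2,3,4,6,8,11,\dots$ grows subexponentially. The best previous bound known to us is $1.454^n$.

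It also follows that if no large integer is a sum of two elements of an infinite set $A$ of positive integers in exactly one way, then $A$ has at least $c(\log x)^2$ elements up to $x$, for an absolute $c>0$ and all large $x$. This is optimal up to the value of $c$. It closes the gap between a construction of Nicolas, Ruzsa and S\'ark\"ozy and a lower bound of Balasubramanian and Prakash.
\end{abstract}

\section{Introduction}

An {\em Ulam sequence} is an increasing sequence of positive integers $a_1<a_2<\dots$ which begins with finitely many prescribed terms, at least two, and continues by the following rule. The next term is the least integer that exceeds the last one and is a sum of two distinct earlier terms in exactly one way. The prescribed terms $1,2$ give {\em the} Ulam sequence \cite{Ulam},
$$1,\ 2,\ 3,\ 4,\ 6,\ 8,\ 11,\ 13,\ 16,\ 18,\ 26,\ 28,\ \dots$$
How fast it grows is an old problem. See \cite[Section C4]{Guy} and \cite[Problem 7]{Green}.

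Computations suggest that $a_n$ is close to $13.5n$, and they reveal an unexplained almost periodic structure \cite{Steinerberger}. For some other pairs of prescribed terms, linear growth is known because the differences are eventually periodic \cite{SchmerlSpiegel,CassaigneFinch}. For the Ulam sequence itself, all the upper bounds we know of are exponential. The sum of the last two terms is always eligible, so the Fibonacci numbers give a first bound. An observation of Eppstein lowers its base to about $1.466$. Cl\'ement and Steinerberger \cite{ClementSteinerberger} proved that $a_n\leq 1.454^n$ for large $n$, and that some of the first $n$ ratios $a_{s+1}/a_s$ is $1+O(\log n/n)$. These results leave open whether the growth is subexponential.

A related question concerns sequences that avoid unique sums instead of collecting them. For a set $A$ of positive integers, let $A(x)$ be the number of its elements up to $x$, and let $r_A(n)$ be the number of solutions of $n=a+b$ with $a\leq b$ in $A$. We say that $A$ is a {\em set without unique sums} if it is infinite and $r_A(n)\neq1$ for all large $n$. Nicolas, Ruzsa and S\'ark\"ozy \cite{NRS} studied how thin such a set can be. They proved that $A(x)\gg(\log x/\log\log x)^{3/2}$ for arbitrarily large values of $x$, and they gave an example with $A(x)\ll(\log x)^2$. Balasubramanian and Prakash \cite{BP} improved the lower bound to $A(x)\gg(\log x/\log\log x)^2$ for all large $x$. As far as we know, the exact order has remained undetermined.

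The notion of {\em seed} was introduced by Bras-Amor\'os and Fern\'andez-Gonz\'alez \cite{seeds} in order to explore the tree of numerical semigroups. An element $\lambda_s$ beyond the last gap of a semigroup $\{\lambda_0<\lambda_1<\dots\}$ is an order-$p$ seed if $\lambda_s+\lambda_p$ is not a sum of two elements lying strictly between $\lambda_p$ and $\lambda_s$. Bras-Amor\'os \cite{revisit} showed that the seeds of all orders can be read from the complement of a single sumset, and used them to predict several generations of descendants.

We apply this idea to the two problems above. In both of them, a term that is a seed of order $p$ must be followed by a jump of length at most $a_p$. Hence a long jump places a whole translate of the beginning of the sequence inside the sumset of the earlier terms. We show that this cannot happen often, and we obtain $a_n=O(e^{164\sqrt n})$. Thus every Ulam sequence grows subexponentially, and the least possible order of $A(x)$ for a set without unique sums is $(\log x)^2$. We do not determine whether the Ulam sequence has positive density.

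Adding a small term to a large one that borders a gap, and then examining a second representation of the sum, is a device already present in \cite{NRS,BP,ClementSteinerberger}. The main new ingredient is an estimate for the differences of a finite set. It saves a power of the relative length of the jumps, and this allows jumps of all lengths to be added up with no logarithmic loss.

In Section~\ref{s:seeds} we define the seeds of a sequence and relate them to its jumps. In Section~\ref{s:differences} we prove the estimate on differences. In Section~\ref{s:jumps} we count long jumps. In Section~\ref{s:growth} we derive the growth bound and apply it to Ulam sequences. In Section~\ref{s:unique} we determine the order of the thinnest sets without unique sums. In Section~\ref{s:howfar} we discuss the limits of the method. All proofs are self-contained, and $\log$ denotes the natural logarithm.

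\section{The seeds and the jumps of an increasing sequence}\label{s:seeds}

Let $a_1<a_2<\dots$ be an infinite sequence of positive integers. Its $s$th {\em jump} is
$$u_s=a_{s+1}-a_s.$$
Following \cite{seeds}, for $1\leq p<s$ we say that $a_s$ is an {\em order-$p$ seed} if
$$a_s+a_p\neq a_i+a_j\qquad\mbox{for all }p<i\leq j<s.$$
In particular, $a_s$ is always a seed of order $s-1$.

As in \cite{revisit}, one sumset describes all the orders at once. Let $L_s=\{a_1,\dots,a_{s-1}\}$.

\begin{lemma}\label{l:sumset}
For $1\leq p<s$, the term $a_s$ is an order-$p$ seed if and only if $a_s+a_p\notin L_s+L_s$.
\end{lemma}

\begin{proof}
If $a_s+a_p=a_i+a_j$ with $i\leq j<s$, then $a_i-a_p=a_s-a_j>0$. So the condition $p<i$ holds automatically.
\end{proof}

\begin{example}\label{e:table}
The following table corresponds to the Ulam sequence. The entry in the row of $a_s$ and the column of $a_p$ is $1$ when $a_s$ is an order-$p$ seed.
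$$\begin{array}{c|ccccccc|c}
a_s\backslash a_p&1&2&3&4&6&8&11&u_s\\\hline
2&1&&&&&&&1\\
3&0&1&&&&&&1\\
4&0&0&1&&&&&2\\
6&0&0&1&1&&&&2\\
8&0&0&1&0&1&&&3\\
11&0&1&0&1&1&1&&2\\
13&0&0&0&0&0&1&1&3
\end{array}$$
For instance, $11$ is not an order-$1$ seed because $11+1=4+8$. It is an order-$2$ seed, and the next term is $11+a_2=13$.
\end{example}

In each row of Example~\ref{e:table}, the jump is at most the label of the first column containing a $1$. This suggests a definition. Given $s_0\geq2$, we say that a sequence is {\em seed-bounded from $s_0$ on} if
\begin{equation}\label{eq:bounded}
u_s\leq a_p\qquad\mbox{whenever $s\geq s_0$ and $a_s$ is an order-$p$ seed.}
\end{equation}
Taking $p=s-1$, we see that such a sequence satisfies
\begin{equation}\label{eq:double}
a_{s+1}<2a_s\qquad\mbox{for all }s\geq s_0.
\end{equation}

\begin{lemma}\label{l:families}
\begin{enumerate}[(a)]
\item An Ulam sequence with $s_0$ prescribed terms is seed-bounded from $s_0$ on.
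\item Let $A=\{a_1<a_2<\dots\}$ satisfy $r_A(n)\neq1$ for all $n\geq a_{s_0}$, where $s_0\geq2$. Then its elements form a sequence that is seed-bounded from $s_0$ on.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s\geq s_0$ and that $a_s$ is an order-$p$ seed. By Lemma~\ref{l:sumset}, the only way to write $a_s+a_p$ as a sum of two elements of $\{a_1,\dots,a_s\}$ is the obvious one.

In case (a), the integer $a_s+a_p$ is then eligible as the next term, and so $a_{s+1}\leq a_s+a_p$. In case (b), the inequality $a_{s+1}>a_s+a_p$ would give $r_A(a_s+a_p)=1$, which is excluded.
\end{proof}

\section{The well spaced differences of a finite set}\label{s:differences}

We call a set of positive real numbers {\em $\varepsilon$-spaced} if $y\geq(1+\varepsilon)x$ for any two of its elements $x<y$.

\begin{lemma}\label{l:spaced}
Let $g,m$ be positive integers and let $x>0$. A $2^{-g}$-spaced set has at most $m2^g$ elements in each of the intervals $[x,2^mx)$ and $(x,2^mx]$.
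\end{lemma}

\begin{proof}
By Bernoulli's inequality, $(1+2^{-g})^{2^g}\geq2$. Among $m2^g+1$ elements, the largest would therefore be at least $2^m$ times the smallest.
\end{proof}

The next lemma bounds a spaced set of differences of a set $Z$. For our purposes it is essential that the power of $2^g$ in the bound is smaller than $1$.

\begin{lemma}\label{l:differences}
Let $Z$ be a finite set of real numbers and let $g$ be a positive integer. If $D\subseteq Z-Z$ is a $2^{-g}$-spaced set of positive numbers, then
$$|D|\leq(g+5)\,2^{g/2}\,|Z|.$$
\end{lemma}

\begin{proof}
We may assume that $Z$ is not empty. We list its points in the farthest-point order of Gonzalez \cite{Gonzalez}. That is, $x_1$ is arbitrary and $\rho(x_1)=\infty$. For $i\geq2$, the point $x_i$ is one of those at maximum distance from $\{x_1,\dots,x_{i-1}\}$, and $\rho(x_i)$ is this distance. The values $\rho(x_i)$ are non-increasing. Hence, for every $t>0$, the set $Z(t)=\{x\in Z:\rho(x)\geq t\}$ is an initial segment of the list, and it has two properties:
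\begin{itemize}
\item any two points of $Z(t)$ are at distance at least $t$;
\item every point of $Z$ is at distance less than $t$ from some point of $Z(t)$.
\end{itemize}

Fix an integer $j$ and define
$$D_j=D\cap[2^j,2^{j+1}),\qquad t=2^{j-g-2},\qquad V_j=\{x\in Z:t\leq\rho(x)<2^{j+3}\}.$$
Write each $d\in D_j$ as a difference of two points of $Z$, and move each of these points to a point of $Z(t)$ at distance less than $t$. The new difference $\tilde d$ satisfies $|\tilde d-d|<2t$, and so $0<\tilde d<2^{j+2}$. Distinct elements of $D_j$ differ by at least $2^{j-g}=4t$, so they give distinct values of $\tilde d$. We have thus found $|D_j|$ different pairs of points of $Z(t)$, the two points of each pair being at distance less than $2^{j+2}$.

The points of $Z(t)\setminus V_j$ belong to $Z(2^{j+3})$, so any two of them are at distance at least $2^{j+3}$. Consequently, two of them cannot be paired with each other, nor can they be paired with the same point. It follows that
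$$|D_j|\leq\binom{|V_j|}{2}+|V_j|\leq|V_j|^2.$$
On the other hand, $|D_j|\leq2^g$ by Lemma~\ref{l:spaced}. The geometric mean of the two bounds gives
$$|D_j|\leq2^{g/2}|V_j|.$$
Finally, a point $x$ satisfies $2^{j-g-2}\leq\rho(x)<2^{j+3}$ for at most $g+5$ integers $j$. Summing over $j$ proves the lemma.
\end{proof}

\section{Counting the long jumps of a seed-bounded sequence}\label{s:jumps}

Throughout this section the sequence $a_1<a_2<\dots$ is seed-bounded from $s_0$ on. Fix integers $n\geq s_0$ and $h\geq1$, and set
$$\delta=2^{-h},\qquad J=\{s:s_0\leq s<n,\ u_s\geq\delta a_s\},\qquad N=|J|.$$
For $s\in J$ we say that the $s$th jump is {\em long}, that $a_s$ is its {\em foot}, and that $a_{s+1}$ is its {\em head}. The analysis below leads to Theorem~\ref{t:jumps}, which bounds $N$.

If $s<s'$ belong to $J$, then
$$a_{s'}\geq a_{s+1}\geq(1+\delta)a_s\qquad\mbox{and}\qquad a_{s'+1}\geq(1+\delta)a_{s'}\geq(1+\delta)a_{s+1}.$$
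So the feet form a $\delta$-spaced set, and so do the heads. Moreover, by \eqref{eq:double},
\begin{equation}\label{eq:head}
u_s>\frac{\delta}{2}\,a_{s+1}\qquad\mbox{for all }s\in J.
\end{equation}

Assume that $N\geq3$. We will count the pairs $(p,s)$ of elements of $J$ with $p<s<\max J$. Their number is $\binom{N-1}{2}$. For such a pair we write
$$a=a_p,\qquad z=a_{s+1}.$$
Thus $a$ is the foot of the earlier jump and $z$ is the head of the later one. Every pair falls into one of three cases.

\medskip
{\em First case.} Suppose that $a>\delta z/4$. Once $s$ is given, the foot $a$ lies in $(2^{-h-2}z,z]$. By Lemma~\ref{l:spaced} it can be chosen in at most $(h+2)2^h$ ways. Hence the number of pairs in this case is at most
\begin{equation}\label{eq:first}
(h+2)\,2^h\,n.
\end{equation}

\medskip
{\em Second case.} Suppose that $a\leq\delta z/4$ and that the sequence has a term $w$ with
$$z+\frac{\delta a}{4}<w\leq z+2a.$$
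Then $z<w<(1+\delta)z$. Since $s<\max J$, there is a head after $z$. The first such head is at least $(1+\delta)z$ and at most $a_n$. Therefore $w$ is one of the first $n$ terms, and it determines $z$, which is the largest head smaller than $w$. Once $w$ and $z$ are known, we have
$$\frac{w-z}{2}\leq a<2^{h+3}\cdot\frac{w-z}{2}.$$
By Lemma~\ref{l:spaced} this leaves at most $(h+3)2^h$ choices for $a$. Hence the number of pairs in this case is at most
\begin{equation}\label{eq:second}
(h+3)\,2^h\,n.
\end{equation}

\medskip
{\em Third case.} Suppose that $a\leq\delta z/4$ and that the sequence has no term in $(z+\delta a/4,\,z+2a]$. Let $y=a_m$ be the largest term not exceeding $z+\delta a/4$. Then $m\geq s+1$ and $a_{m+1}>z+2a$, so that
$$u_m>2a-\frac{\delta a}{4}>a_p.$$
By \eqref{eq:bounded}, the term $y$ is not an order-$p$ seed. So there are terms $b,c$ with
$$y+a=b+c,\qquad a<c\leq b<y.$$

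We now locate $b$ and $c$, using first the long jump after $a$ and then the long jump before $z$.
\begin{itemize}
\item Since $c$ is a term larger than $a$, we have $c-a\geq u_p\geq\delta a$. Hence $b\leq y-\delta a<z$, and so $b\leq a_s$.
\item It follows that $c=y+a-b>z-a_s=u_s$. By \eqref{eq:head} this gives $c>\delta z/2$.
\end{itemize}
Thus both $b$ and $c$ belong to the set
$$B_s=\{a_i:\delta z/2<a_i<z\},$$
which does not depend on $p$. Let $Z_s=B_s\cup(z-B_s)$. The number
$$d_p=c-(z-b)=a+(y-z)$$
belongs to $Z_s-Z_s$ and satisfies
$$a_p\leq d_p\leq\left(1+\frac{\delta}{4}\right)a_p.$$

Fix $s$, and suppose that $(p,s)$ and $(p',s)$ are both in the third case, with $p<p'$. Since $1+\delta\geq(1+\delta/2)(1+\delta/4)$, we have
$$d_{p'}\geq a_{p'}\geq(1+\delta)a_p\geq\left(1+\frac{\delta}{2}\right)d_p.$$
So the numbers $d_p$ are distinct and form a $2^{-(h+1)}$-spaced set of positive differences of $Z_s$. By Lemma~\ref{l:differences}, the number of possible values of $p$ is at most
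$$(h+6)\,2^{(h+1)/2}\,|Z_s|\leq2\sqrt2\,(h+6)\,2^{h/2}\,|B_s|.$$

It remains to sum over $s$. Only the first $n$ terms can belong to a set $B_s$. If $a_i\in B_s$, then the head $a_{s+1}$ lies in $(a_i,2^{h+1}a_i)$, and by Lemma~\ref{l:spaced} this happens for at most $(h+1)2^h$ values of $s$. Hence $\sum_{s\in J}|B_s|\leq(h+1)2^hn$, and the number of pairs in the third case is at most
\begin{equation}\label{eq:third}
2\sqrt2\,(h+1)(h+6)\,2^{3h/2}\,n.
\end{equation}

\medskip
The three cases together give the following result.

\begin{theorem}\label{t:jumps}
Suppose that $a_1<a_2<\dots$ is seed-bounded from $s_0$ on. For all integers $n\geq s_0$ and $h\geq1$, the number of indices $s$ with $s_0\leq s<n$ and $a_{s+1}\geq(1+2^{-h})a_s$ is at most
$$3\,(h+4)\,2^{3h/4}\sqrt n.$$
\end{theorem}

\begin{proof}
The number in question is $N$, and the bound is obvious if $N\leq2$. Otherwise we add \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third}. Since
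$$(2h+5)+3(h+1)(h+6)=3h^2+23h+23\leq3(h+4)^2,$$
we obtain
$$\frac{(N-2)^2}{2}\leq\binom{N-1}{2}\leq3\,(h+4)^2\,2^{3h/2}\,n.$$
Hence $N\leq2+\sqrt6\,(h+4)2^{3h/4}\sqrt n$. The result follows because $(3-\sqrt6)(h+4)>2$.
\end{proof}

\section{The growth of the Ulam sequence}\label{s:growth}

A jump of relative length about $2^{-h}$ increases the logarithm of the sequence by about $2^{-h}$. The exponent $3/4$ in Theorem~\ref{t:jumps} is smaller than $1$, so the contributions of the different values of $h$ form a convergent series.

\begin{theorem}\label{t:growth}
Suppose that $a_1<a_2<\dots$ is seed-bounded from $s_0$ on. Then
$$a_n\leq a_{s_0}\,e^{164\sqrt n}\qquad\mbox{for all }n\geq s_0.$$
Consequently, for every $x\geq a_{s_0}$, the number of terms not exceeding $x$ is at least
$$\left(\frac{\log(x/a_{s_0})}{164}\right)^2-1.$$
\end{theorem}

\begin{proof}
For $s\geq s_0$ let $\theta_s=u_s/a_s$. By \eqref{eq:double} we have $0<\theta_s<1$. If $h_0\geq1$ is the least integer with $2^{-h_0}\leq\theta_s$, then
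$$\log(1+\theta_s)\leq\theta_s<2^{1-h_0}=\sum_{\substack{h\geq1\\2^{-h}\leq\theta_s}}2^{-h}.$$
We sum over $s_0\leq s<n$, exchange the two summations, and apply Theorem~\ref{t:jumps}. Writing $q=2^{-1/4}<0.841$, we get
$$\log\frac{a_n}{a_{s_0}}\leq3\sqrt n\,\sum_{h\geq1}(h+4)q^h=3\left(\frac{q}{(1-q)^2}+\frac{4q}{1-q}\right)\sqrt n<164\sqrt n.$$
For the second statement, let $k$ be the number of terms not exceeding $x$. Then $k\geq s_0$ and $x<a_{k+1}\leq a_{s_0}e^{164\sqrt{k+1}}$, which gives the claimed bound on $k$.
\end{proof}

By Lemma~\ref{l:families}(a), Theorems~\ref{t:jumps} and~\ref{t:growth} apply to all Ulam sequences.

\begin{corollary}\label{c:ulam}
Every Ulam sequence satisfies $a_n=O(e^{164\sqrt n})$, and hence $a_n^{1/n}\to1$. In particular, the Ulam sequence $1,2,3,4,6,8,11,\dots$ satisfies
$$a_n\leq2e^{164\sqrt n}\qquad\mbox{for all }n\geq1.$$
\end{corollary}

\begin{corollary}
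For every Ulam sequence and every fixed $\delta>0$, only $O(\sqrt n)$ of the first $n$ ratios $a_{s+1}/a_s$ exceed $1+\delta$.
\end{corollary}

The proof of Lemma~\ref{l:families}(a) does not change if the rule allows the two summands to be equal. So both corollaries hold for that variant as well.

\section{The thinnest sets without unique sums}\label{s:unique}

Recall that the lower bound of \cite{BP} and the example of \cite{NRS} differ by a factor of order $(\log\log x)^2$. We will see that the example has the right order. The existence of such a set is due to \cite{NRS}. For completeness we verify one here.

\begin{lemma}\label{l:example}
The set $E=\{2^i+2^j:0\leq i\leq j\}$ satisfies $r_E(n)\neq1$ for all $n\geq6$, and $E(2^m)=m(m+1)/2$ for all $m\geq1$.
\end{lemma}

\begin{proof}
An element of $E$ determines its two exponents through its binary expansion. Also, $2^i+2^j\leq2^m$ if and only if $j<m$. This proves the formula for $E(2^m)$.

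For the same reason, a representation of $n$ counted by $r_E(n)$ amounts to a multiset of four exponents whose powers of two add up to $n$, together with a splitting of this multiset into two pairs. Suppose that $r_E(n)=1$. Then there is only one such multiset, and it has only one splitting. The latter forces some exponent to occur at least three times, so the multiset is $\{i,i,i,j\}$, where possibly $j=i$.
\begin{itemize}
\item If $i\geq1$, then $\{i+1,i-1,i-1,j\}$ is a second multiset for $n$.
\item If $i=0$ and $j\geq2$, then $\{0,1,j-1,j-1\}$ is a second multiset for $n$.
\end{itemize}
Hence $i=0$ and $j\leq1$, and so $n$ is $4$ or $5$.
\end{proof}

\begin{theorem}\label{t:unique}
Every set $A$ without unique sums satisfies
$$\liminf_{x\to\infty}\frac{A(x)}{(\log x)^2}\geq\frac{1}{164^2}.$$
There is a set without unique sums for which $A(x)/(\log x)^2$ tends to $1/(2(\log2)^2)$.
\end{theorem}

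\begin{proof}
The first statement follows from Lemma~\ref{l:families}(b) and Theorem~\ref{t:growth}. The second one follows from Lemma~\ref{l:example}, since $E(x)$ is non-decreasing.
\end{proof}

\section{How far can we get using only seeds?}\label{s:howfar}

By Lemmas~\ref{l:families}(b) and~\ref{l:example}, the elements of $E$ form a seed-bounded sequence. Its $n$th term is $2^{(1+o(1))\sqrt{2n}}$. So Theorem~\ref{t:growth} is optimal apart from the constant in the exponent. The best constant lies between $\sqrt2\log2$ and $164$, and we have made no attempt to optimize it.

The rule defining an Ulam sequence has two parts: integers with exactly one representation are accepted, and all the others are rejected. We have used only the first part. The set $E$ also contains every large integer that is a sum of two distinct elements of $E$ and has no other representation, simply because there is no such integer. Hence condition \eqref{eq:bounded} alone cannot give a bound $a_n\leq e^{o(\sqrt n)}$ for the Ulam sequence. Whether that sequence grows at most polynomially, and whether it grows linearly as the computations suggest, remain open questions.

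\end{document}
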